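\documentclass[prd,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\textsc{Matched thin-shell instantons: neutral or charged?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A thin-shell instanton admits both the something-to-something and the nothing-to-something interpretation when a whole number of shell oscillations fits into the Hawking period. We determine when this happens, at finite amplitude and with full back-reaction. For a neutral black hole it never does. In any dimension $D\ge4$, with flat or anti-de Sitter asymptotics, one oscillation lasts longer than the Hawking period. If the mass inside the shell does not exceed the mass outside, it lasts longer than $2\pi$ divided by the Lyapunov exponent of the photon sphere, and this bound is sharp. For the Schwarzschild black hole the bound is $6\sqrt3\,\pi M$, so the solutions with period $8\pi M/N$ proposed by Chen, Hu and Yeom do not exist. For a Reissner--Nordstr\"om black hole we find the exact range of periods. An instanton with $N$ oscillations and a horizonless interior exists if and only if $|Q|/M$ exceeds a threshold, which for $N=1$ lies between $0.9$ and $0.925$. The action of these instantons needs no cusp regularization, and for $N=1$ it equals the Hamiltonian exponent.
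\end{abstract}

\maketitle

\section{Introduction}

Instantons give semiclassical access to processes in which a black hole changes its horizon or loses it altogether. To read a process off a Euclidean solution, one has to decide where the Lorentzian spacetimes are attached. Chen, Hu and Yeom (CHY) \cite{CHY,CHYproc} distinguished two choices:
\begin{itemize}
\item[--] \textit{Something-to-something}: a single Euclidean region interpolates between the initial and the final slice, as in Refs.~\cite{BW,FGG,FMP}.
\item[--] \textit{Nothing-to-something}: the two slices bound different Euclidean manifolds, whose actions are subtracted, as in Refs.~\cite{CDL,GMW}.
\end{itemize}
They argued that both choices are available for a true vacuum bubble outside a Schwarzschild black hole, and that the Euclidean and Hamiltonian decay rates then agree, under one condition. The Euclidean time $\Delta\tau_+$ that elapses outside the shell during one oscillation must satisfy
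\be\label{match}
N\Delta\tau_+=\frac{2\pi}{\kappa},\qquad N=1,2,\dots,
\ee
where $\kappa$ is the surface gravity of the initial black hole.\footnote{We use the full cycle $r_1\to r_2\to r_1$, as in Eq.~(22) of Ref.~\cite{CHY}. This is what is needed for the shell to close on the Euclidean black hole.} The instanton and the smooth Euclidean black hole then have the same boundary at infinity. We call such an instanton \textit{matched}. CHY gave a continuity argument that a suitable tension always solves Eq.~\eqref{match}.

Other work points in a different direction. Gregory, Moss and Withers (GMW) \cite{GMW} and Burda, Gregory and Moss \cite{BGM} noted that the two periods differ in general, and allowed cusps for this reason. On a fixed Schwarzschild background, Arnold \cite{Arnold} found only static thin walls. The closest result to ours is due to Briaud, Shkerin and Sibiryakov (BSS) \cite{BSS}. They proved that a static bubble around a neutral black hole has no spherically symmetric negative mode that depends on Euclidean time. They found numerically that their criterion fails for $Q^2/M^2\gtrsim0.833$, and they expected periodic instantons near extremality. Their analysis covers thick walls, but it is linear and neglects back-reaction, and they point out that it does not exclude periodic solutions disconnected from the static one. Fu and Marolf \cite{FM} excluded smooth asymptotically anti-de Sitter saddles in another regime, where the exterior extrinsic curvature is negative at the outer turning point.

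In this paper we decide when Eq.~\eqref{match} can be solved. For neutral black holes we prove a sharp lower bound on the period, which rules out every matched instanton (Theorem~\ref{t1}). For charged black holes we find the exact set of periods (Theorem~\ref{t2}), and from it the charges at which the two interpretations really are complementary (Theorem~\ref{t3}). We then compare the two decay rates on these solutions. We use $G=\hbar=c=1$.

\section{Period of the shell---spherical symmetry}

We first recall the motion of the shell. We then derive a criterion for its period that serves for both neutral and charged black holes.

\subsection{Equation of motion}

In $D=n+2$ dimensions, the Euclidean metrics outside ($+$) and inside ($-$) a shell of constant tension $\sigma>0$ are
\be
ds^2=f_\pm\,d\tau_\pm^2+\frac{dr^2}{f_\pm}+r^2d\Omega_n^2 .
\ee
With $k=8\pi\sigma/n$, the junction conditions \cite{Israel} give
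\be\label{junction}
f_\pm\dot\tau_\pm=\beta_\pm\equiv\frac{f_--f_+\mp k^2r^2}{2kr},\qquad \dot r^2=f_\pm-\beta_\pm^2 .
\ee
A dot is a derivative with respect to the Euclidean proper time $t$, and a prime is a derivative with respect to $r$.

By an \textit{oscillating shell} we mean a solution that moves between two simple zeros $r_1<r_2$ of $f_+-\beta_+^2$, outside the event horizon $r_h$ of $f_+$, with $\beta_+>0$ along the way. The last condition says that $\tau_+$ advances monotonically, as it does in the setting of CHY. The period is
\be\label{period}
\Delta\tau_+=2\int_{r_1}^{r_2}\frac{\beta_+\,dr}{f_+\sqrt{f_+-\beta_+^2}} .
\ee
We drop the subscript $+$ when no confusion can arise.

\subsection{A criterion for the period}

Define $C=\beta/\sqrt f$, $P_0=f'^2/4-ff''/2$, and
\be\label{yP}
y=\frac{fC'}{C}=\frac{f\beta'}{\beta}-\frac{f'}{2},\qquad
P=y^2+fy'=P_0+\frac{f^2\beta''}{\beta}.
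\ee
Note that $C=1$ at the turning points and $0<C<1$ between them.

\begin{lemma}\label{l1}
Suppose that there are constants $\mu_0$ and $\lambda_0>0$ such that $P+\mu_0y\le\lambda_0^2$ on $[r_1,r_2]$, with strict inequality somewhere. Then $\Delta\tau>2\pi/\lambda_0$.
\end{lemma}

\begin{proof}
Define $\alpha\in(-\pi/2,\pi/2)$ by $\cos\alpha=C$ and $\sin\alpha=\dot r/\sqrt f$. Then $dr/d\tau=f\tan\alpha$, and differentiating $\cos\alpha=C$ gives $d\alpha/d\tau=-y$. Hence $u=\sin\alpha$ obeys $du/d\tau=-Cy$. Since $f(Cy)'=PC$, we find
\be\label{osc}
\frac{d^2u}{d\tau^2}+Pu=0 .
\ee
On the half cycle from $r_1$ to $r_2$, $u$ is positive and vanishes at both ends. So does $\alpha$, and therefore
\be
\int y\,u^2\,d\tau=-\int\sin^2\alpha\,d\alpha=0 .
\ee
Wirtinger's inequality on this interval of length $\Delta\tau/2$ now gives
\be
\Big(\frac{2\pi}{\Delta\tau}\Big)^2\!\int u^2d\tau\le\int\Big(\frac{du}{d\tau}\Big)^2d\tau=\int(P+\mu_0y)\,u^2d\tau<\lambda_0^2\int u^2d\tau .\qedhere
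\ee
\end{proof}

Bounding a period by an inequality of Wirtinger type is a classical idea. The useful feature here is the free constant $\mu_0$. Since $y$ changes sign along the orbit, it lets the inner part of the orbit compensate for the outer part.

The shells considered below satisfy
\be\label{nu}
\beta-r\beta'\ge0,\qquad r^2\beta''=\nu(r)\,(\beta-r\beta'),
\ee
with a function $\nu$ that depends neither on the tension nor on the interior cosmological constant. Define
\be\label{defs}
h=f-\frac{rf'}{2},\qquad y_0=\frac hr,\qquad \mu=\frac{\nu f}{r},\qquad \lambda^2=P_0+\mu y_0 .
\ee
The zero $r_p>r_h$ of $h$ is the photon sphere. From Eqs.~\eqref{yP} and \eqref{nu},
\be\label{key}
y_0-y=\frac fr\,\frac{\beta-r\beta'}{\beta}\ge0,\qquad P=\lambda^2-\mu y .
\ee
If the turning points merge at $r_m$, then $y\to0$, and Sturm comparison in Eq.~\eqref{osc} gives
\be\label{small}
\Delta\tau\to\frac{2\pi}{\lambda(r_m)} .
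\ee
Thus $\lambda(r)$ is the frequency of small oscillations about a static shell of radius $r$. For $\nu=n$, the combination $\kappa^2-\lambda^2$ is the function $D(r)$ of BSS \cite{BSS}.

To pass from small to arbitrary amplitudes, put
\be
\lambda_*^2=\max_{r\ge r_p}\lambda^2(r),\qquad E(r,\bar r)=P_0(r)+\mu(\bar r)\,y_0(r),
\ee
so that $E(r,r)=\lambda^2(r)$.

\begin{lemma}\label{l2}
Assume Eq.~\eqref{nu} and the following conditions.
\begin{itemize}
\item[(a)] We have $h<0$ on $(r_h,r_p)$, $h>0$ beyond $r_p$, and $\mu'>0$ on $(r_h,r_p]$. On $[r_p,\infty)$ the function $\lambda^2$ is positive, analytic and not constant.
\item[(b)] $E(r,r_p)\le\lambda_*^2$ for $r_h<r\le r_p$.
\item[(c)] $E(r,\bar r)\le\lambda_*^2$ for $r_p\le\bar r\le r$.
\end{itemize}
Then every oscillating shell has $\Delta\tau>2\pi/\lambda_*$.
\end{lemma}

\begin{proof}
At a zero of $y$, Eq.~\eqref{key} gives $y_0\ge0$. Such a zero therefore lies in $r\ge r_p$, and $fy'=\lambda^2>0$ there. Hence $y$ has exactly one zero $r_m\ge r_p$, the minimum of $C$, and $y$ has the sign of $r-r_m$.

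Let $\mu_0=\mu(\bar r)$ be the maximum of $\mu$ on $(r_h,r_m]$. By (a), $r_p\le\bar r\le r_m$. We bound
\be
H\equiv P+\mu_0y=\lambda^2+(\mu_0-\mu)\,y
\ee
in three regions.
\begin{itemize}
\item[--] For $r\le r_p$ we have $y\le y_0\le0$ and $\mu_0-\mu\ge\mu(r_p)-\mu\ge0$. So $H\le E(r,r_p)$.
\item[--] For $r_p\le r\le r_m$ we have $y\le0$ and $\mu_0\ge\mu$. So $H\le\lambda^2(r)$.
\item[--] For $r\ge r_m$ we have $0\le y\le y_0$. Since $H$ is affine in $y$, $H\le\max\{\lambda^2(r),E(r,\bar r)\}$.
\end{itemize}
Thus $H\le\lambda_*^2$ everywhere. Moreover $H\le\lambda^2(r)$ on a subinterval of $r>r_p$. This interval lies just below $r_m$ if $r_m>r_p$, and just above $r_m$ if $r_m=r_p$, because $\mu'(r_p)>0$. As $\lambda^2$ is analytic and not constant, $H<\lambda_*^2$ somewhere, and Lemma~\ref{l1} applies.
\end{proof}

\section{Matching condition---neutral black holes}

Let $n\ge2$ and
\be
f_\pm=1-\frac{m_\pm}{r^{n-1}}+\frac{r^2}{L_\pm^2},\qquad m_+>0,\quad L_+^{-2}\ge0 .
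\ee
The interior cosmological constant is arbitrary. Equation \eqref{junction} becomes
\be\label{ab}
\beta_+=ar+\frac{b}{r^n},\qquad a=\frac{L_-^{-2}-L_+^{-2}-k^2}{2k},\qquad b=\frac{m_+-m_-}{2k}.
\ee

\subsection{The sharp bound}

\begin{theorem}\label{t1}
Every oscillating shell with $m_-\le m_+$ satisfies
\be\label{bound}
\Delta\tau_+>\frac{2\pi}{\lambda_p}>\frac{2\pi}{\kappa},\qquad \lambda_p^2=(n-1)\frac{f_+(r_p)}{r_p^2}.
\ee
For each exterior geometry, $2\pi/\lambda_p$ is the infimum of the periods, even among shells with $m_-=0$. If $m_->m_+$, one still has $\Delta\tau_+>2\pi/\kappa$. In particular, Eq.~\eqref{match} has no solution.
\end{theorem}

The proof is in Appendix~\ref{appA}. The constant $\lambda_p$ is the Lyapunov exponent of the circular null geodesics \cite{Cardoso}. For the four-dimensional Schwarzschild black hole the theorem reads
\be\label{schw}
\Delta\tau_+>6\sqrt3\,\pi M=\frac{3\sqrt3}{4}\times8\pi M .
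\ee

\subsection{Consequences for the two interpretations}

Equation \eqref{schw} contradicts the existence claim of Ref.~\cite{CHY}. The argument there takes $\Delta\tau_+$ to sweep all values from $0$ to $\infty$ as $\sigma$ varies, with $0$ reached when the turning points merge. By Eq.~\eqref{small}, the limit is $2\pi/\lambda(r_m)$ instead, and this already exceeds $8\pi M$. An exactly static shell can be given any period, but it is not a limit of shells with small periods, and it crosses no barrier. Constructions based on static shells are not affected by our result.

The theorem does not invalidate the GMW rate. It shows that, for a neutral oscillating shell, their cusp cannot be avoided: the reference black hole must be given a period longer than its own.

The proof uses only the form of $f$ and $\beta$. It therefore applies to the interior as well when $m_->0$ and $L_-^{-2}\ge0$, since $\beta_-=\beta_++kr$ is again of the form \eqref{ab}. The total angle around the horizon of a neutral remnant then always exceeds $2\pi$.

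\section{Matching condition---charged black holes}

The obstruction above is the inequality $\lambda_p<\kappa$. Charge can reverse it, because $\kappa$ vanishes at extremality and the frequency of the shell does not. Let $n=2$ and
\be
f_+=1-\frac{2M}{r}+\frac{Q^2}{r^2},\qquad f_-=1-\frac{2M_-}{r}+\frac{Q_-^2}{r^2}+\frac{r^2}{L_-^2},
\ee
with $|Q|\le M$, $M_-<M$ and $kL_-<1$. The last inequality is the condition on the tension used by CHY. Any difference between the charges is spread uniformly over the shell and carries no surface stress of its own.

Introduce
\be
x=\frac Mr,\qquad q=\frac{Q^2}{M^2},\qquad \rho=\frac{Q^2-Q_-^2}{M(M-M_-)} .
\ee
We assume $0\le\rho\le q$. The end points are the two natural cases. For $\rho=0$ the shell is neutral. For $\rho=q$ we may take $M_-=Q_-=0$, so that the shell carries all the charge and the interior is pure anti-de Sitter space. We have
\be\label{abq}
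\beta_+=ar+b\Big(x^2-\frac{\rho x^3}{2}\Big),\qquad a=\frac{L_-^{-2}-k^2}{2k}>0,\qquad b=\frac{M-M_-}{kM^2}>0 .
\ee
Equation \eqref{nu} holds with $\nu=6(1-\rho x)/(3-2\rho x)$. With $f=1-2x+qx^2$ and $h=1-3x+2qx^2$,
\be\label{lamq}
M^2\lambda^2=2x^3-3(1+q)x^4+6qx^5-2q^2x^6+\frac{6(1-\rho x)}{3-2\rho x}\,x^2fh .
\ee
Thus $\lambda_*^2$ is the maximum of an explicit rational function on $0\le x\le x_p=2/(3+\sqrt{9-8q})$.

\subsection{The range of periods}

\begin{theorem}\label{t2}
Fix $M$, $Q$, $M_-$ and $Q_-$ as above. As $\sigma$ and $L_-$ vary, the periods $\Delta\tau_+$ of the oscillating shells fill exactly the interval $(2\pi/\lambda_*,\infty)$. Moreover,
\be\label{window}
27+\frac{9q+10q^2}{7}\le729\,M^2\lambda_*^2\le32 .
\ee
\end{theorem}

The proof is in Appendix~\ref{appB}. It follows that, for $q<1$, Eq.~\eqref{match} can be solved if and only if $N\kappa<\lambda_*$.

\subsection{Existence of matched instantons}

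Take $M_-=Q_-=0$ and suppose that Eq.~\eqref{match} holds. The shell is then a closed graph over the time circle of the smooth Euclidean black hole, and we keep the region outside it. Since $\beta_->0$, it is also a graph in anti-de Sitter space. There we keep the region inside it and give $\tau_-$ the period $N\Delta\tau_-$. The result has topology $S^1\times\mathbb R^3$. It has no horizon and no cusp, and it coincides with the Euclidean black hole near infinity.

\begin{theorem}\label{t3}
Let $M_-=Q_-=0$ and $q<1$. For each $N\ge1$, the equation $\lambda_*=N\kappa$ has a unique solution $q_N$. These numbers increase to $1$, and
\be\label{bracket}
0.9<\sqrt{q_1}<0.925 .
\ee
\begin{itemize}
\item[(i)] For given $M$ and $Q$, a matched instanton with $N$ oscillations exists for some $\sigma$ and $L_-$ if and only if $Q^2/M^2>q_N$.
\item[(ii)] Fix $\sigma$, $L_-$ and any $M$ for which the shell with $Q=0$ oscillates. Then for every $N$ there is a charge $Q$ for which the instanton with $N$ oscillations is matched.
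\end{itemize}
For a neutral shell, $\rho=0$, statement (i) and Eq.~\eqref{bracket} hold as well, with $q_N$ defined by the corresponding $\lambda_*$.
\end{theorem}

This is also proved in Appendix~\ref{appB}. Part (ii) replaces the claim of CHY: the parameter that can always be tuned is the charge rather than the tension.

For $\rho=0$, the number $q_1$ is exactly the charge at which the linear criterion of BSS fails, which they evaluated as $0.833$. For thin walls with $M_-<M$, their threshold is therefore exact at finite amplitude and with back-reaction. No disconnected branch of matched shells exists below it, and matched shells do exist above it. In this case the interior contains a remnant, which may still carry a cusp. Letting $M_-\to M$ at fixed $a$ and $b$ removes the back-reaction, and gives periodic walls on the smooth Reissner--Nordstr\"om background, of the kind that BSS expected.

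\section{Consistency check}

We can now compare the two decay rates on solutions for which both interpretations apply. Table~\ref{tab} shows where these solutions fit among earlier results. In this section $M_-=Q_-=0$, and we take the charge to be magnetic so that the Euclidean Maxwell field is real.

\begin{table}[h]
\caption{Time-dependent spherical bubbles at the Hawking period.}\label{tab}
\begin{tabular}{lcc}
\toprule
 & Neutral & Charged\\
\colrule
Linearized, fixed background & excluded \cite{BSS} & expected near extremality \cite{BSS}\\
Thin shell, any amplitude, back-reaction & excluded (Theorem~\ref{t1}) & exist iff $q>q_N$ (Theorem~\ref{t3})\\
\botrule
\end{tabular}
\end{table}

\subsection{Exponent from the Euclidean action}

Write $\Gamma\propto e^{-2B}$, where $2B$ is the action of the complete instanton minus that of the black hole. For a matched instanton neither geometry has a cusp, and the terms at infinity cancel. Appendix~\ref{appC} gives
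\be\label{B}
2B=\pi r_h^2+NW,\qquad W=2\int_{r_1}^{r_2}dr\,r\cos^{-1}\!\left(\frac{f_++f_--k^2r^2}{2\sqrt{f_+f_-}}\right).
\ee
This is the formula of Refs.~\cite{GMW,BGM}, obtained here on oscillating solutions that require no regularization.

\subsection{Exponent from the Hamiltonian constraints}

With spherical symmetry and fixed charge, the Maxwell field has no dynamics and enters the constraints only through $f_+$ \cite{KW}. The evaluation of the Fischler--Morgan--Polchinski action \cite{FMP} in Sec.~III\,C\,2 of Ref.~\cite{CHY} uses no special form of $f_\pm$. Its volume integration gives one quarter of the lost horizon area, here $\pi r_h^2$, and its shell integration gives $W$. For $N=1$ the two rates therefore agree. For $N>1$ that evaluation counts only a single crossing of the barrier, as CHY remarked, and Eq.~\eqref{B} is larger by $(N-1)W$.

The period bounds also control the rate away from matching, where Eq.~\eqref{B} holds with the GMW prescription. At fixed $Q$, $\sigma$ and $L_-$ (Appendix~\ref{appC}),
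\be\label{dB}
\frac{\partial(2B)}{\partial M}=\frac{2\pi}{\kappa}-N\Delta\tau_+ .
\ee
The matched instantons are thus the stationary points of the exponent as a function of the mass. There are none for $q\le q_1$, where the exponent strictly decreases with $M$. For $Q=0$ this decrease was seen numerically in Ref.~\cite{BGM}, and Eq.~\eqref{schw} gives the quantitative form $\partial(2B)/\partial M<-(6\sqrt3-8)\pi M$.

\section{Conclusion}

We have determined when an oscillating shell of constant tension can be matched to the Hawking period. Around a neutral black hole this is impossible, and in the Schwarzschild model of CHY the period is too long by a factor of more than $3\sqrt3/4$. Around a Reissner--Nordstr\"om black hole it is possible precisely above the thresholds $q_N$. There the two interpretations are complementary in the sense that CHY intended, and a cusp-free instanton connects the black hole to a horizonless geometry.

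Our results concern thin spherical shells with $\beta_+>0$. We have not treated de Sitter exteriors or other equations of state. We have also not counted the negative modes of the matched instantons, so we make no claim that they dominate the decay.

\appendix

\section{Details on the neutral case}\label{appA}

Let $b\ge0$. Then $\beta-r\beta'=(n+1)b/r^n\ge0$, and Eq.~\eqref{nu} holds with $\nu=n$. The function $h=1-(n+1)m/(2r^{n-1})$ increases to $1$, is negative at $r_h$, and satisfies $h''=-nh'/r$. For any $f$ one has $P_0'=-ff'''/2=fh''/r$. Hence
\be\label{ders}
P_0'=-\frac{\mu h'}{r},\qquad \mu'=\frac{n(f-2h)}{r^2},\qquad (\lambda^2)'=-\frac{2nh^2}{r^3}.
\ee
The last identity is Eq.~(26) of Ref.~\cite{BSS}. It shows that $\lambda^2$ decreases strictly from $\kappa^2$ at the horizon to $(n-1)/L_+^2\ge0$ at infinity. So $\lambda_*=\lambda(r_p)<\kappa$. At $r_p$ we have $\lambda^2=P_0=fh'/r=(n-1)f/r^2$, and so $\lambda_*=\lambda_p$. Condition (a) of Lemma~\ref{l2} follows, since $f-2h>0$ on $(r_h,r_p]$.

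\textit{Condition (b).} For $r\le r_p$,
\be
\partial_rE(r,r_p)=\big[\mu(r_p)-\mu(r)\big]\frac{h'}{r}-\mu(r_p)\frac{h}{r^2}\ge0 .
\ee
Therefore $E(r,r_p)\le E(r_p,r_p)=\lambda_p^2$.

\textit{Condition (c).} Fix $r\ge r_p$ and put $Y=y_0(r)$, so that $0\le Y\le1/r$. For $r_p\le s\le r$ let $\Psi(s)=\lambda^2(s)-\mu(s)Y$. By Eq.~\eqref{ders},
\be
\Psi'(s)=-\frac{n}{s^3}\Big[2h^2+(f-2h)\,sY\Big],
\ee
with $f$ and $h$ evaluated at $s$. The bracket is affine in $sY\in[0,1]$ and is non-negative at $sY=0$. To check the other end, put $z=1-h\ge0$. Then $f\ge1-2z/(n+1)\ge1-2z/3$, so at $sY=1$ the bracket is
\be
f-2z(1-z)\ge2\Big(z-\frac23\Big)^2+\frac19>0 .
\ee
Thus $\Psi$ is non-increasing, and
\be
E(r,\bar r)=\Psi(r)+\mu(\bar r)Y\le\Psi(\bar r)+\mu(\bar r)Y=\lambda^2(\bar r)\le\lambda_p^2 .
\ee
Lemma~\ref{l2} now gives Eq.~\eqref{bound}.

\textit{Sharpness.} Take any $r_m>r_p$. By Eq.~\eqref{key}, $y(r_m)=0$ means $(\beta-r\beta')/\beta=h/f$ at $r_m$. The right side lies in $(0,1)$, while the left side runs over $(0,n+1)$ as $b/a$ runs over $(0,\infty)$. So a suitable ratio exists, and $r_m$ is then a strict minimum of $C$.

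Rescale $a$ and $b$ together until $C(r_m)$ is slightly below $1$. This gives an oscillating shell whose period is as close as we like to $2\pi/\lambda(r_m)$. It is realized with $m_-=0$ by the choice $k=m_+/(2b)$ and $L_-^{-2}=L_+^{-2}+k^2+2ak$. Now let $r_m\to r_p$.

\textit{The case $m_->m_+$.} Here $b<0$, so $\beta''<0$ and $P<P_0$. By Eq.~\eqref{ders}, $P_0\le P_0(r_h)=\kappa^2$. Lemma~\ref{l1} with $\mu_0=0$ gives $\Delta\tau>2\pi/\kappa$. \qed

\section{Details on the charged case}\label{appB}

Set $M=1$ and regard all functions as functions of $x=1/r$. Put $\xi=\sqrt{1-q}$. The exterior is $0<x<x_h=1/(1+\xi)\le1$, the surface gravity is $\kappa=\xi/(1+\xi)^2$, and $1/3\le x_p\le1/2$.

Since $\rho x<1$, both $\beta$ and $\beta-r\beta'=b(3x^2-2\rho x^3)$ are positive. The function $\nu=3-3/(3-2\rho x)$ lies in $(0,2]$, is concave in $x$, and is non-increasing in $x$ and in $\rho$. We have $\mu=\nu xf$, $y_0=xh$, and
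\be\label{dx}
\frac{dP_0}{dx}=6x^2f\,(1-2qx),\qquad \frac{dy_0}{dx}=j\equiv1-6x+6qx^2=h-x(3-4qx).
\ee

\subsection{Bounds on $\lambda_*$}

At $x=1/3\le x_p$ we have $\nu\ge12/7$, $729P_0=27-9q-2q^2$ and $729x^2fh=2q(3+q)$. This gives the lower bound in Eq.~\eqref{window}. In particular, $\lambda_*^2\ge1/27$.

For $x\le x_p$ we have $h\ge0$, and $\nu\le2$ gives
\be
\lambda^2\le\Lambda(x,q)\equiv P_0+2x^2fh=x^2\big[2-8x+(9+3q)x^2-8qx^3+2q^2x^4\big].
\ee
In this range $\partial_q\Lambda=x^4(2h+1-2x)\ge0$, and the range itself grows with $q$. Hence $\lambda^2\le\Lambda(x,1)=2x^2(1-x)^4\le32/729$.

\subsection{The conditions of Lemma~\ref{l2}}

\textit{Condition (a).} The convex function $h$ vanishes at $x_p$ and is non-positive at $x_h$, so it has the required signs. For $0<x\le x_p$, Eq.~\eqref{dx} gives $P_0>0$, and hence $\lambda^2>0$.

The product $xf$ is strictly log-concave on $(0,x_h)$, with its maximum at
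\be
w=\frac{1}{2+\sqrt{4-3q}},\qquad w\le\frac13,\quad w<x_p .
\ee
Since $\nu$ is concave and non-increasing, $\mu$ is also strictly log-concave. Its maximum $\mu_{\max}\le2wf(w)$ is attained at some $x_\mu\le w$. In particular, $d\mu/dx<0$ for $x\ge x_p$.

\textit{Condition (b).} Let $x_p\le x<x_h$ and $E=P_0+\mu(x_p)y_0$. The convex function $j$ is negative at $x_p$. It stays non-positive up to its larger root $x_1=(3+\sqrt{9-6q})/(6q)$, where $x_1=\infty$ if $q=0$.

For $x\le x_1$ we use $\mu(x_p)\ge\mu(x)$ to get
\be
\frac{dE}{dx}\le xf\big[6x(1-2qx)+\nu j\big].
\ee
If $2qx\ge1$, both terms in the bracket are non-positive. If $2qx<1$, then $j\le-x(3-4qx)<0$ and $\nu\ge6(1-qx)/(3-2qx)$, so the bracket is at most
\be
6x\left[1-2qx-\frac{(1-qx)(3-4qx)}{3-2qx}\right]=-\frac{6qx^2}{3-2qx}\le0 .
\ee
In both cases $dE/dx\le0$, and so $E\le\lambda^2(x_p)\le\lambda_*^2$.

For $x>x_1$ we have $qx>2/3$, so $f''=2x^3(3qx-2)>0$. Also, $j>0$ means $x(1-qx)<1/6$. Since $y_0\le0$,
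\be
E\le P_0\le\frac{f'^2}{4}=x^4(1-qx)^2<\frac1{36}<\lambda_*^2 .
\ee

\textit{Condition (c).} Let $x\le\bar x\le x_p$, so that $y_0(x)\ge0$. If $x\ge x_\mu$, then $\mu(\bar x)\le\mu(x)$ and $E\le\lambda^2(x)$.

If $x\le x_\mu$, then $E\le\bar E\equiv P_0+\mu_{\max}y_0$. We claim that $\bar E$ is non-decreasing on $[0,w]$. Where $j\ge0$ this is clear from Eq.~\eqref{dx}. Where $j<0$, we use $f(x)\ge f(w)$ and $\mu_{\max}\le2wf(w)$:
\begin{align}
\frac{d\bar E}{dx}&\ge2f(w)\big[3x^2(1-2qx)+wj\big]\nonumber\\
&=2f(w)\big[w(1-3w)+3(w-x)^2+6qx^2(w-x)\big]\ge0 .
\end{align}
Hence $E\le\bar E(x_\mu)=\lambda^2(x_\mu)\le\lambda_*^2$. Lemma~\ref{l2} now gives $\Delta\tau>2\pi/\lambda_*$.

\subsection{Every larger period occurs}

Any pair $a,b>0$ in Eq.~\eqref{abq} is realized by $k=(1-M_-)/b$ and $L_-^{-2}=k^2+2ak$. For such a pair, $C\to\infty$ at the horizon and at infinity. As in Lemma~\ref{l2}, $C$ has a single critical point $r_m$. An oscillating shell therefore exists exactly when $C(r_m)<1$. Its turning points are simple, so its period depends continuously on the parameters.

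Choose any $r_m>r_p$. As $b/a$ runs over $(0,\infty)$, the ratio $(\beta-r\beta')/\beta$ at $r_m$ runs from $0$ to $(3-2\rho x)/(1-\rho x/2)>1$. It thus equals $h/f\in(0,1)$ for some value of $b/a$, and the minimum of $C$ is then at $r_m$.

Now rescale $a$ and $b$ together. As $C(r_m)\to1$, the period tends to $2\pi/\lambda(r_m)$. As $C(r_m)\to0$, we have $a\to0$ and $ar_2\to1$. Since $f\le1$ and $\beta\ge ar$, Eq.~\eqref{period} gives $\Delta\tau\ge a(r_2^2-r_m^2)\to\infty$. All periods above $2\pi/\lambda(r_m)$ therefore occur. Varying $r_m$ completes the proof of Theorem~\ref{t2}. \qed

\subsection{The thresholds}

For $q\le3/4$ we have $729\kappa^2\ge36$, so $\lambda_*<\kappa$ by Eq.~\eqref{window}. The ratio $\lambda_*/\kappa$ is continuous and diverges as $q\to1$. We show that it increases strictly on $[3/4,1)$.

For $\rho=0$ this is immediate, since $\lambda^2=\Lambda$ is non-decreasing in $q$ and $\kappa$ is decreasing. For $\rho=q$, write $\lambda^2=\Lambda-(2-\nu)x^2fh$. On $x\le x_p\le1/2$ we have
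\be
0\le2-\nu\le x,\qquad 0\le\partial_q(2-\nu)\le\frac{3x}{2},\qquad 0\le f,h\le(1-x)^2 ,
\ee
and $\partial_q(fh)=x^2(h+2f)$. It follows that
\be
\partial_q\lambda^2\ge-\frac32x^3(1-x)^4-3x^5(1-x)^2\ge-\frac3{64}.
\ee
Applying this at the maximizing $x$ gives $\lambda_*^2(q')\ge\lambda_*^2(q)-3(q'-q)/64$ for $q'>q$. Since $\lambda_*^2\ge1/27$, the lower right derivative of $\ln\lambda_*^2$ is at least $-81/64$. On the other hand, for $\xi\le1/2$,
\be
-\frac{d\ln\kappa^2}{dq}=\frac{1-\xi}{\xi^2(1+\xi)}\ge\frac43>\frac{81}{64}.
\ee
So $\lambda_*/\kappa$ increases strictly. This defines $q_N$, and Theorem~\ref{t2} gives part (i) of Theorem~\ref{t3}.

For Eq.~\eqref{bracket} we use Eq.~\eqref{window} twice. At $\sqrt q=0.9$ we have $\xi>0.435$, so $729\kappa^2>32\ge729\lambda_*^2$. At $\sqrt q=0.925$ we have $\xi<0.38$, so $729\kappa^2<29.1<729\lambda_*^2$.

For part (ii), fix $a$ and $b$ and let $\rho=q$ increase from $0$ to $1$. At each radius $\beta$ decreases and $f$ increases, so the minimum of $C$ stays below $1$. The period is therefore finite and continuous on $0\le q\le1$. The quantity $N\kappa\Delta\tau/2\pi$ exceeds $1$ at $q=0$ by Theorem~\ref{t1}, and it vanishes at $q=1$. It equals $1$ somewhere in between. \qed

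Finally we compare with BSS, whose criterion is $\lambda<\kappa$ at all $r>r_h$, with $\rho=0$. In this case
\be
(\lambda^2)'=\frac{4f}{r^5}\Big(Q^2-\frac{r^2h^2}{f}\Big),\qquad \Big(\frac{rh}{\sqrt f}\Big)'=\frac{(1-x)^3+(1-q)x^3}{f^{3/2}}>0 .
\ee
So, for $0<q<1$, $\lambda$ first decreases from $\lambda(r_h)=\kappa$, then increases through $r_p$ up to $\lambda_*$, and then decreases. Their criterion is therefore equivalent to $\lambda_*<\kappa$, that is, to $q<q_1$.

\section{Details on the consistency check}\label{appC}

The manipulations in this appendix follow Refs.~\cite{GMW,BGM,CHY}. We repeat them to show that no cusp enters.

On either side of the shell, the matter Lagrangian equals the energy density $\varrho=(1-f-rf')/(8\pi r^2)$. The Ricci scalar is $\mathcal R=-f''-4f'/r+2(1-f)/r^2$. The bulk integrand is then a total derivative:
\be
4\pi r^2\Big(\varrho-\frac{\mathcal R}{16\pi}\Big)=\frac14\,(r^2f')' .
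\ee
By Eq.~\eqref{match}, its value at infinity and the Gibbons--Hawking term are the same for the instanton and for the black hole. The regular center of the instanton contributes nothing. The horizon contributes $-\frac14(2\pi/\kappa)\,r_h^2f'(r_h)=-\pi r_h^2$ to the action of the black hole.

On the shell, the trace of the extrinsic curvature jumps by $12\pi\sigma$. The tension and the singular curvature together give $-\sigma/2$ per unit volume, that is, $\frac12r(\beta_+-\beta_-)$ per unit proper time. Altogether,
\be
2B=\pi r_h^2+\frac N4\oint dt\,\Big[(2rf_+-r^2f_+')\,\dot\tau_+-(2rf_--r^2f_-')\,\dot\tau_-\Big],
\ee
where the integral is over one cycle.

Define $\alpha_\pm$ on each side as in Lemma~\ref{l1}. The relation $d\alpha/d\tau=-y$ reads $f'\dot\tau=2(\dot\alpha+\beta')$, so
\be
(2rf-r^2f')\,\dot\tau=2r(\beta-r\beta')-2r^2\dot\alpha .
\ee
The first term is the same on both sides, because $\beta_--\beta_+=kr$. With $\chi=\alpha_+-\alpha_-$, an integration by parts leaves $2B=\pi r_h^2+N\oint r\chi\,dr$. Equation \eqref{junction} gives
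\be\label{chi}
\cos\chi=\frac{f_++f_--k^2r^2}{2\sqrt{f_+f_-}},\qquad \sin\chi=\frac{kr\dot r}{\sqrt{f_+f_-}} ,
\ee
and Eq.~\eqref{B} follows.

On the outgoing half cycle, Eq.~\eqref{chi} gives $\partial\chi/\partial f_+=\beta_+/(2f_+\dot r)$. Since $\partial f_+/\partial M=-2/r$ and $\chi$ vanishes at the turning points, $\partial W/\partial M=-\Delta\tau_+$. Together with the first law, $\partial(\pi r_h^2)/\partial M=2\pi/\kappa$, this proves Eq.~\eqref{dB}.

\begin{thebibliography}{99}
\bibitem{CHY} P.~Chen, Y.-C.~Hu and D.~Yeom, \textit{Two interpretations of thin-shell instantons}, arXiv:1512.03914.
\bibitem{CHYproc} P.~Chen, Y.-C.~Hu and D.~Yeom, \textit{Thin-shell instanton tunneling: something-to-something or nothing-to-something?}, arXiv:1607.07053.
\bibitem{BW} A.~R.~Brown and E.~J.~Weinberg, Phys.\ Rev.\ D \textbf{76}, 064003 (2007).
\bibitem{FGG} E.~Farhi, A.~H.~Guth and J.~Guven, Nucl.\ Phys.\ B \textbf{339}, 417 (1990).
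\bibitem{FMP} W.~Fischler, D.~Morgan and J.~Polchinski, Phys.\ Rev.\ D \textbf{42}, 4042 (1990).
\bibitem{CDL} S.~Coleman and F.~De Luccia, Phys.\ Rev.\ D \textbf{21}, 3305 (1980).
\bibitem{GMW} R.~Gregory, I.~G.~Moss and B.~Withers, JHEP \textbf{03}, 081 (2014), arXiv:1401.0017.
\bibitem{BGM} P.~Burda, R.~Gregory and I.~G.~Moss, JHEP \textbf{08}, 114 (2015), arXiv:1503.07331.
\bibitem{Arnold} P.~B.~Arnold, Nucl.\ Phys.\ B \textbf{346}, 160 (1990).
\bibitem{BSS} V.~Briaud, A.~Shkerin and S.~Sibiryakov, \textit{On thermal false vacuum decay around black holes}, arXiv:2210.08028.
\bibitem{FM} Z.~Fu and D.~Marolf, \textit{Bag-of-gold spacetimes, Euclidean wormholes, and inflation from domain walls in AdS/CFT}, arXiv:1909.02505.
\bibitem{Israel} W.~Israel, Nuovo Cim.\ B \textbf{44}, 1 (1966); Erratum, \textbf{48}, 463 (1967).
\bibitem{Cardoso} V.~Cardoso, A.~S.~Miranda, E.~Berti, H.~Witek and V.~T.~Zanchin, Phys.\ Rev.\ D \textbf{79}, 064016 (2009).
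\bibitem{KW} P.~Kraus and F.~Wilczek, Nucl.\ Phys.\ B \textbf{437}, 231 (1995).
\end{thebibliography}

\end{document}
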